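\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{problem}{Problem}
}

\begin{document}

\par\noindent {\LARGE\bf
Potential Conservation Laws of Linear\\ Parabolic Equations via Commuting Vector Fields
\par}

{\vspace{9mm}\par\noindent\hspace*{8mm}\parbox{0.87\textwidth}{\small
We give a short proof of the theorem of Popovych, Kunzinger and Ivanova that
linear $(1+1)$-dimensional second-order parabolic equations have no purely potential conservation laws.
A conserved vector generates a sequence of vector fields, and a sign argument shows that these fields commute.
The Poincar\'e lemma then makes the conserved vector linear and removes the potentials from it.
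No normal form, determining system, Wronskian or Darboux transformation is needed,
and the description of local conservation laws is obtained as a special case.
The proof is global, treats any number of potentials at once and applies to equations of any even order.
We also determine the exact sense in which the characteristics defining the potentials have to be independent.
}\par\vspace{7mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the conservation laws of the equations
\begin{equation}\label{EqLPE}
u_t=Lu:=A(t,x)u_{xx}+B(t,x)u_x+C(t,x)u
\end{equation}
with smooth coefficients and nowhere vanishing~$A$.
Each solution of the adjoint equation gives a conservation law of~\eqref{EqLPE} and hence a potential.
Conservation laws of the equation extended by such potentials are called potential conservation laws.
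Popovych, Kunzinger and Ivanova \cite[Section~6, Theorem~5]{PKI} proved that
\emph{every potential conserved vector of~\eqref{EqLPE} is equivalent to a local one}.
This central result of~\cite{PKI} determines the potential systems of all levels,
and the study of potential symmetries in the remainder of that paper rests on it.

Two approaches to the theorem are known to us.
The proof in~\cite{PKI} adapts the one found by Popovych and Ivanova~\cite{PI} for the heat equation.
The equation is brought to a normal form, the order of the conserved vector is lowered step by step,
and an overdetermined system is derived for the remaining coefficient.
This system is solved with the help of an infinite family of bilinear identities
and two Laplace expansions of Wronskians.

Boyko and Popovych~\cite{BP} found a shorter argument for a single potential, valid for any even order.
They replace the potential system by a linear equation for a modified potential,
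apply to it the classification of local conservation laws from~\cite{PS},
and come back by the surjectivity of the dual Darboux transformation
or by the criterion of Kunzinger and Popovych~\cite{KP}.
They also anticipate an extension to several potentials along the same lines.
Iterating their construction requires division by successive Wronskians of the characteristics.

Our proof uses only the Jacobi identity and the Poincar\'e lemma.
We adjoin a potential for the given conserved vector and
commute a high jet derivative~$\p_{u_r}$ repeatedly with the total derivative in~$x$.
This produces vector fields~$X_k$, $k\in\mathbb Z$.
On the highest diagonal $i+j=N$ on which the commutators $[X_i,X_j]$ could be nonzero,
they must change sign both after one step and after two steps, so they all vanish.
Their vanishing is exactly the integrability condition needed to make the conserved vector linear.

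Several ingredients have well-known sources.
Adjoining potentials and calculating with commutators goes back to Wahlquist and Estabrook~\cite{WE}; see also~\cite{Bocharov}.
Commutation with a total derivative is a standard device in the theory of characteristic Lie rings~\cite{ZMHS}.
The conflict of signs is a relative of the classical comparison of leading coefficients
that restricts local conservation laws and excludes symplectic structures for even-order equations~\cite{FY,Ibragimov,PS}.
Integration in $(t,x)$ with the potentials as parameters, which is our last step, appears already in~\cite{PI,PKI}.
What we add is the continuation of the sequence~$X_k$ to all negative indices.
It lets one sign argument handle the derivatives of~$u$ and the potentials together.

Section~\ref{SecBackground} fixes the setting, and Section~\ref{SecMain} contains the theorem and its proof.
Section~\ref{SecSharp}, which is not needed for the proof, shows that our independence hypothesis is sharp.
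We close with a brief discussion.

The index~$s$ runs from~1 to~$p$.
Summation over repeated indices is understood for~$s$ and~$\mu$ only.

\section{Background on potential systems}\label{SecBackground}

Let $(t,x)$ range over a simply connected domain $\Omega\subset\mathbb R^2$.
For a function $\alpha=\alpha(t,x)$ put
\[
L^*\alpha=(A\alpha)_{xx}-(B\alpha)_x+C\alpha,\qquad
R[\alpha]=\alpha Au_x-\bigl((\alpha A)_x-\alpha B\bigr)u .
\]
On solutions of~\eqref{EqLPE} we have the Lagrange identity
\begin{equation}\label{EqLagrange}
D_t(\alpha u)-D_xR[\alpha]=(\alpha_t+L^*\alpha)u .
\end{equation}
Solutions of the adjoint equation $\alpha_t+L^*\alpha=0$ are called \emph{characteristics}.
A tuple $\bar\alpha=(\alpha^1,\dots,\alpha^p)$ of characteristics defines the \emph{potential system}
\begin{equation}\label{EqPot}
u_t=Lu,\qquad v^s_x=\alpha^su,\qquad v^s_t=R[\alpha^s].
\end{equation}
We allow $p=0$, which gives equation~\eqref{EqLPE} itself.

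As usual~\cite{Bocharov,PKI}, we work on the manifold defined by the system and its differential consequences.
Its coordinates are $t$, $x$ and the \emph{fibre variables} $v^s$ and $u_k=\p^ku/\p x^k$, $k\geqslant0$.
All functions are smooth and depend on finitely many coordinates.
The total derivatives are the commuting vector fields
\[
D_x=\p_x+\alpha^su\,\p_{v^s}+\sum_{j\geqslant0}u_{j+1}\p_{u_j},\qquad
D_t=\p_t+R[\alpha^s]\,\p_{v^s}+\sum_{j\geqslant0}(D_x^jLu)\,\p_{u_j}.
\]
A \emph{conserved vector} is a pair of functions $(F,G)$ with $D_tF+D_xG=0$.
It is \emph{local} if it does not involve the potentials~$v^s$.
Two conserved vectors are \emph{equivalent} if they differ by $(D_xH,-D_tH)$ for some function~$H$,
and the equivalence classes are the \emph{conservation laws}.
We call a function \emph{affine} if it is a polynomial of degree at most one in the fibre variables,
with coefficients depending on $(t,x)$.

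\begin{definition}\label{DefIndep}
The characteristics $\alpha^1,\dots,\alpha^p$ are \emph{independent at a point} of~$\Omega$
if the vectors $\p_x^j\bar\alpha$, $j\geqslant0$, span $\mathbb R^p$ at this point.
\end{definition}

This is the rank condition of control theory~\cite{SM} for the system $v^s_x=\alpha^su$.
The treatment in~\cite{PKI} is local, and linear independence of characteristics
is identified there with the nonvanishing of their Wronskian.
Definition~\ref{DefIndep} asks for less, since the Wronskian involves only the vectors with $j<p$.
The relation to ordinary linear independence is as follows.

\begin{proposition}\label{PropIndep}
Linearly independent analytic characteristics are independent at every point of~$\Omega$.
Smooth characteristics that are linearly independent on every nonempty open set
are independent at all points of an open dense subset of~$\Omega$.
\end{proposition}

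\begin{proof}
If independence fails at a point, then a nontrivial combination $c_s\alpha^s$ with constant coefficients
vanishes there with all its $x$-derivatives.
By the adjoint equation its whole Taylor series is zero. This proves the first claim.

For the second, independence is clearly an open condition.
Any nonempty open set contains a disc on which the span~$E(t,x)$ of the vectors $\p_x^j\bar\alpha$ has constant dimension~$m$.
Sections of~$E$ remain sections under~$\p_x$ and, by the adjoint equation, under~$\p_t$.
On a smaller disc choose a basis of sections whose components in $m$ suitable coordinates form the identity matrix.
The derivatives of these sections lie in~$E$ and vanish in those coordinates, so they are zero.
Thus $E$ is constant, and $m<p$ would give a linear relation between the~$\alpha^s$ on the disc.
\end{proof}

\section{Potential conservation laws}\label{SecMain}

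\begin{theorem}\label{ThmMain}
Let the characteristics $\alpha^1,\dots,\alpha^p$ be independent at every point of~$\Omega$.
Then every conserved vector of system~\eqref{EqPot} is equivalent to a local conserved vector
$(\beta u,-R[\beta])$, where $\beta=\beta(t,x)$ is a characteristic.
\end{theorem}

For $p=0$ this is the description of local conservation laws of~\eqref{EqLPE}.
A potential system of level $l+1$ is obtained from one of level~$l$ by adjoining potentials
for finitely many of its conservation laws, equation~\eqref{EqLPE} having level~0.
At each step these conservation laws are taken to be linearly independent over every nonempty open subset of~$\Omega$.

\begin{corollary}\label{CorLevels}
Near each point of an open dense subset of~$\Omega$, a potential system of any level takes the form~\eqref{EqPot}
after one subtracts from each potential a function of $t$, $x$, the~$u_k$ and potentials of lower levels.
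All its conserved vectors are equivalent there to local ones.
For analytic data both statements hold over the whole of~$\Omega$.
\end{corollary}

We prove the theorem through three short lemmas.
Fix a conserved vector $(F,G)$ and an integer $r\geqslant0$ such that $F$ and~$G$ involve no $u_k$ with $k>r$.
Adjoin one more variable~$q$, a potential for $(F,G)$, by setting
\[
\hat D_x=D_x+F\p_q,\qquad \hat D_t=D_t-G\p_q .
\]
Then $[\hat D_t,\hat D_x]=(D_tF+D_xG)\p_q=0$.
Define vector fields $X_k$ for all $k\in\mathbb Z$ by
\[
X_k=\p_{u_k}\quad(k\geqslant r),\qquad X_{k-1}=[X_k,\hat D_x]\quad(k\leqslant r).
\]
Explicitly, $X_k=Z_k+\zeta_k\p_q$, where
\begin{gather}
Z_k=\p_{u_k}\quad(k\geqslant0),\qquad Z_{-1-j}=(-1)^j(\p_x^j\alpha^s)\,\p_{v^s}\quad(j\geqslant0),\label{EqZ}\\
\zeta_k=0\quad(k\geqslant r),\qquad \zeta_{k-1}=Z_kF-D_x\zeta_k .\label{EqZeta}
\end{gather}
The fields~$X_k$ annihilate functions of $(t,x)$.
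Any given function is annihilated by all~$X_k$ with $k$ large, so the infinite sums below act on it as finite sums.

\begin{lemma}\label{LemRelations}
There are functions $c_{kj}=c_{kj}(t,x)$ such that, for all $k\in\mathbb Z$,
\begin{equation}\label{EqRelations}
[X_k,\hat D_x]=X_{k-1},\qquad [X_k,\hat D_t]=AX_{k-2}+\sum_{j>k-2}c_{kj}X_j .
\end{equation}
\end{lemma}

\begin{proof}
The first relation is the definition for $k\leqslant r$, and it follows from $F_{u_k}=0$ for $k>r$.
The second holds for $k\geqslant r+2$.
Indeed, $\p_{u_k}$ then annihilates $G$ and~$R[\alpha^s]$, while $D_x^jLu$ is linear with highest term $Au_{j+2}$.
It passes from~$k$ to $k-1$ because
\[
[X_{k-1},\hat D_t]=[[X_k,\hat D_t],\hat D_x]\qquad\mbox{and}\qquad
[cX_j,\hat D_x]=cX_{j-1}-c_xX_j\quad\mbox{for } c=c(t,x).
\]
Here the first equality is the Jacobi identity combined with $[\hat D_t,\hat D_x]=0$.
\end{proof}

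\begin{lemma}\label{LemCommute}
The fields $X_k$, $k\in\mathbb Z$, commute with each other.
\end{lemma}

\begin{proof}
We prove $[X_i,X_j]=0$ by descending induction on $i+j$.
By~\eqref{EqZeta}, the function~$\zeta_j$ involves no $u_i$ with $i\geqslant2r-j$.
If $i+j\geqslant2r$ and, say, $i\geqslant j$, then $X_i=\p_{u_i}$, which therefore commutes with~$X_j$.

Suppose that $[X_i,X_j]=0$ whenever $i+j>N$, and write $T_i=[X_i,X_{N-i}]$.
The Jacobi identity and~\eqref{EqRelations} give, for every~$i$,
\begin{gather*}
0=[[X_{i+1},X_{N-i}],\hat D_x]=T_i+T_{i+1},\\
0=[[X_{i+2},X_{N-i}],\hat D_t]=A\,(T_i+T_{i+2}).
\end{gather*}
The coefficients~$c_{kj}$ drop out because they multiply commutators with index sum greater than~$N$.
The first line implies $T_{i+2}=T_i$, and the second implies $T_{i+2}=-T_i$. Hence $T_i=0$.
\end{proof}

\begin{lemma}\label{LemAffine}
The conserved vector $(F,G)$ is equivalent to one with affine components.
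\end{lemma}

\begin{proof}
We first find a function~$H$, free of~$q$, such that
\begin{equation}\label{EqH}
X_j(q-H)=\zeta_j-Z_jH\quad\mbox{depends only on $(t,x)$ for every } j\in\mathbb Z .
\end{equation}
Near a given point of~$\Omega$, independence of the characteristics provides $p$ negative indices~$k$
for which the~$Z_k$ form a basis of $\langle\p_{v^1},\dots,\p_{v^p}\rangle$.
Let $J$ consist of these indices and all $k\geqslant0$.
After a linear change of the~$v^s$ with coefficients depending on $(t,x)$,
the~$Z_k$, $k\in J$, are the coordinate vector fields of the fibre.
Lemma~\ref{LemCommute} says that $Z_i\zeta_k=Z_k\zeta_i$, and only finitely many $\zeta_k$ with $k\in J$ are nonzero.
The Poincar\'e lemma, with $(t,x)$ as parameters, thus gives a function~$H$ with $Z_kH=\zeta_k$ for $k\in J$.
In particular, $H$ involves no $u_k$ with $k\geqslant r$.
Using Lemma~\ref{LemCommute} again, we get
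\[
X_kX_j(q-H)=X_jX_k(q-H)=0\qquad(k\in J,\ j\in\mathbb Z),
\]
which is~\eqref{EqH} near the given point.

Condition~\eqref{EqH} prescribes all $Z_iZ_jH$, so it determines~$H$ up to an arbitrary affine summand.
We fix this summand by requiring that $H$ and its first derivatives in the fibre variables vanish at the origin of each fibre.
The local solutions then agree on overlaps and define~$H$ over all of~$\Omega$.

Now put $\tilde q=q-H$. The pair
\[
(\hat D_x\tilde q,\,-\hat D_t\tilde q)=(F-D_xH,\;G+D_tH)
\]
is a conserved vector equivalent to $(F,G)$.
If $\hat D$ is $\hat D_x$ or~$\hat D_t$, then
$Z_k\hat D\tilde q=X_k\hat D\tilde q=\hat DX_k\tilde q+[X_k,\hat D]\tilde q$
depends only on $(t,x)$, by~\eqref{EqRelations} and~\eqref{EqH}.
Since the~$Z_k$ span all fibre directions, both components are affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Lemma~\ref{LemAffine} we may take $F$ and~$G$ affine.
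Let $F^0$ and~$G^0$ be their values at $u_0=u_1=\dots=0$.
The same substitution turns $D_tF+D_xG=0$ into $F^0_t+G^0_x=0$.
The Poincar\'e lemma on~$\Omega$, applied to the coefficients of $1,v^1,\dots,v^p$,
gives an affine function $H^0(t,x,v^1,\dots,v^p)$ with $H^0_x=F^0$ and $H^0_t=-G^0$.
After subtracting $(D_xH^0,-D_tH^0)$, both components are linear forms in the~$u_k$
with coefficients depending on $(t,x)$. The conserved vector is now local.

Integration by parts, $fu_k=D_x(fu_{k-1})-f_xu_{k-1}$, brings it to the form $(\beta u,G)$
with $\beta=\beta(t,x)$ and $G$ still linear.
By~\eqref{EqLagrange},
\[
D_x\bigl(G+R[\beta]\bigr)=-(\beta_t+L^*\beta)u .
\]
The total $x$-derivative of a nonzero linear form contains some $u_k$ with $k\geqslant1$.
Therefore $G=-R[\beta]$ and $\beta_t+L^*\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLevels}]
We use induction on the level, starting from $p=0$.
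Suppose that over some disc the system of level~$l$ has the form~\eqref{EqPot},
with characteristics independent at every point.
Let the next potentials be given by $q^\mu_x=F^\mu$, $q^\mu_t=-G^\mu$.
The theorem provides functions~$H^\mu$ and characteristics~$\beta^\mu$ such that
$q^\mu-H^\mu$ has the total derivatives $\beta^\mu u$ and $R[\beta^\mu]$.
The new system therefore also has the form~\eqref{EqPot}.

A relation $c_s\alpha^s+d_\mu\beta^\mu=0$ with constant coefficients on an open set
gives $d_\mu(F^\mu,G^\mu)=(D_xH,-D_tH)$ there, with $H=d_\mu H^\mu-c_sv^s$.
Hence all $d_\mu$ vanish, and then so do all~$c_s$.
By Proposition~\ref{PropIndep}, the enlarged tuple of characteristics is independent
on an open dense subset of the disc.
This completes the induction, and the theorem applies to the resulting system.
The constructions in its proof preserve analyticity,
so for analytic data Proposition~\ref{PropIndep} allows us to keep all of~$\Omega$ at each step.
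\end{proof}

\begin{note}
The fibre variables may be restricted to open intervals.
The origin in Lemma~\ref{LemAffine} is then replaced by any admissible point,
and the affine conserved vector obtained there extends to the whole fibre.
\end{note}

\begin{note}\label{NoteEven}
Theorem~\ref{ThmMain} and Corollary~\ref{CorLevels} hold for $Lu=\sum_{i=0}^nA^i(t,x)u_i$
with any even $n\geqslant2$ and nowhere vanishing $A=A^n$.
Identity~\eqref{EqLagrange} is then valid with
\[
L^*\alpha=\sum_{i=0}^n(-\p_x)^i(A^i\alpha),\qquad
R[\alpha]=\sum_{0\leqslant j<i\leqslant n}u_{i-1-j}\,(-\p_x)^j(A^i\alpha).
\]
In Lemma~\ref{LemRelations} and its proof the shift~2 becomes~$n$.
The two identities in Lemma~\ref{LemCommute} read $T_i+T_{i+1}=0$ and $T_i+T_{i+n}=0$,
which force $T_i=0$ for even~$n$. Nothing else changes.
For even orders, this establishes the extension to several potentials anticipated in~\cite{BP}.
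\end{note}

\section{On the independence of characteristics}\label{SecSharp}

For smooth characteristics, Proposition~\ref{PropIndep} leaves a nowhere dense set of exceptional points.
We show that the conclusion of the theorem is false near each of them.
For this we quote a result of Alessandrini and Vessella~\cite{AV}.
Consider a solution, defined near $(t_0,x_0)$, of a linear second-order parabolic equation
with Lipschitz principal coefficients and bounded lower-order coefficients.
If its restriction to $t=t_0$ has a zero of infinite order at~$x_0$, then this restriction vanishes identically near~$x_0$.

\begin{proposition}\label{PropSharp}
Let $\Omega$ be a product of open intervals, and let $\alpha^1,\dots,\alpha^p$ be characteristics of~\eqref{EqLPE}
that are linearly independent on every nonempty open set.
If they are not independent at some point $(t_0,x_0)\in\Omega$,
then system~\eqref{EqPot} has a conserved vector that is not equivalent to a local one.
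\end{proposition}

\begin{proof}
After a constant linear change of the characteristics and the potentials,
$\alpha^1$ vanishes at $(t_0,x_0)$ with all its $x$-derivatives.
The set of zeros of infinite order of $\alpha^1(t_0,\cdot)$ is closed,
and it is open by the quoted result, applied after reversing time if necessary.
Thus $\alpha^1$ vanishes on the line $t=t_0$, and by the adjoint equation so do all its derivatives.
The function~$\gamma$ equal to~$\alpha^1$ for $t<t_0$ and to~0 for $t\geqslant t_0$ is therefore smooth.
The pair $(v^1\gamma u,\,-v^1R[\gamma])$ is a conserved vector,
since it equals $\frac12\bigl(D_x(v^1)^2,-D_t(v^1)^2\bigr)$ for $t<t_0$ and vanishes for $t\geqslant t_0$.

Suppose that $v^1\gamma u-D_xH$ is free of potentials for some~$H$. Then $D_xH_{v^1}=\gamma u$.
Hence $D_x$ annihilates $H_{v^1}-v^1$ for $t<t_0$ and $H_{v^1}$ for $t>t_0$.
A function annihilated by~$D_x$ is annihilated by all~$Z_k$,
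by descending induction using $Z_{k-1}=[Z_k,D_x]$.
By Proposition~\ref{PropIndep} and continuity, such a function does not depend on~$v^1$.
So $H_{v^1v^1}$ equals~1 for $t<t_0$ and~0 for $t>t_0$, which is impossible for smooth~$H$.
\end{proof}

\begin{note}
Exceptional points occur already for the heat equation and $p=1$.
Take $g(t)=e^{-1/t^2}$, $g(0)=0$, and the Tychonoff solution~\cite{Tychonoff}
\[
\alpha=\sum_{k\geqslant0}(-1)^kg^{(k)}(t)\frac{x^{2k}}{(2k)!}
\]
of $\alpha_t+\alpha_{xx}=0$. It vanishes on the line $t=0$.
It vanishes on no nonempty open set, because it is entire in~$x$ and $\alpha(t,0)=g(t)$.
For smooth data, the local reading of linear independence in~\cite{PKI} is thus essential.
\end{note}

\section{Discussion}

Each hypothesis of Theorem~\ref{ThmMain} has one role in the proof.
\begin{itemize}
\item
Linearity of the equation gives the relations~\eqref{EqRelations}, and even order makes the fields~$X_k$ commute.
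\item
Independence of the characteristics makes the fields~$Z_k$ span the fibre,
so that commutativity can be integrated to give an affine conserved vector.
\item
Simple connectedness of~$\Omega$ allows the potentials to be removed from an affine conserved vector.
\end{itemize}
Two questions remain open to us.

\begin{problem}
For odd order the second identity in Lemma~\ref{LemCommute} follows from the first,
and purely potential conservation laws do exist~\cite{BP}.
Classify them, for any number of potentials, in terms of the commutators $[X_i,X_j]$.
\end{problem}

\begin{problem}
The proof of Proposition~\ref{PropSharp} uses unique continuation for second-order equations.
Does the proposition hold for the equations of higher even order in Note~\ref{NoteEven}?
\end{problem}

\end{document}
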